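\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\EEE}{\mathcal E}
\newcommand{\MMM}{\mathcal M}
\newcommand{\OOO}{\mathcal O}
\newcommand{\OG}{\mathrm O}
\newcommand{\vare}{\varepsilon}
\newcommand{\intf}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

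\begin{document}

\title[Automorphisms that fix a general stable bundle]
{On the automorphisms of $K3$ and Enriques surfaces that fix a general stable bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a very general slope stable bundle of rank $r\ge 2$ with primitive
Mukai vector $v$ on a complex projective $K3$ surface. We show that no
non-trivial automorphism of the surface preserves $\P(E)$ if $v^2\ge 3r^2/2$.
For the universal cover of the generic Enriques surface, the sharp condition is
$v^2>6r^2/5$. Below this bound, the generic Enriques surface has moduli spaces
of arbitrarily large dimension whose very general member is fixed by a free
group of infinite rank. In rank $2$ we determine the stabilizer: it is the
kernel of the specialization to the automorphism group of the generic nodal
Enriques surface. As an application, we obtain a $\P^1$-bundle whose
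automorphism group is free of infinite rank.
\end{abstract}

\maketitle

\section{Introduction}
All varieties are defined over $\C$. For a surface $X$, let $S_X$ be the lattice
of divisors modulo numerical equivalence. Let $Z$ be a \emph{generic} Enriques
surface. Then $S_Z$ is the even unimodular hyperbolic lattice $L_{10}$, and every
line bundle on the universal cover of $Z$ comes from $Z$. By Barth and
Peters~\cite{BP} and Nikulin~\cite{Ni}, the group $\Aut(Z)$ is identified with
$$
\Gamma:=\ker\,(\OG^+(S_Z)\to \OG(S_Z/2S_Z)).
$$
Shimada~\cite{Sh} described what happens to $\Gamma$ when $Z$ specializes to the
Enriques surface of a quartic Hessian surface: the group first grows, and then
loses the reflections in the smooth rational curves. See~\cite{BS} and~\cite{BMS}
for other Enriques surfaces. The simplest specialization creates one class of
smooth rational curves modulo $2$. Let $e\in S_Z$ be a \emph{root}, that is, a
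vector with $e^2=-2$. Let $W(e)$ be the group generated by the reflections in
the roots congruent to $e$ modulo $2S_Z$, and put $N(e):=\Gamma\cap W(e)$. Then
$N(e)$ is free of infinite rank, and there is an exact sequence
\begin{equation}\label{eq:specialization}
1\to N(e)\to \Aut(Z)\to \Aut(Y)\to 1,
\end{equation}
where $Y$ is a generic nodal Enriques surface (see Section~\ref{subsec:We}).

These results describe automorphisms by their action on line bundles. We study
the action on bundles of higher rank. For a torsion-free sheaf $E$ on a surface
$X$, we put
$$
\Stab(E):=\{\,g\in\Aut(X)\mid g^*E\otimes L\cong E\ \text{for some}\ L\in\Pic X\,\}.
$$
In rank $1$, the moduli spaces are Hilbert schemes of points, and $\Stab(E)$ is
trivial for the ideal sheaf of a very general non-empty finite subset of a $K3$
surface. Our first result extends this to every rank, under a bound on the Mukai
vector. Let $M_H(v)$ be the moduli space of Gieseker $H$-stable sheaves with
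Mukai vector $v$.

\begin{theorem}\label{thm:free}
Let $X$ be a projective $K3$ surface, $v$ a primitive Mukai vector of rank
$r\ge 2$, and $H$ a general polarization such that $M_H(v)$ contains a
$\mu$-stable sheaf. Suppose that one of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $v^2\ge 3r^2/2$.
\item $v^2\ge 4r^2/3$, and $X$ contains no smooth rational curve.
\item $v^2> 6r^2/5$, and $x^2\in 4\Z$ for all $x\in S_X$.
\end{enumerate}
Then $\Stab(E)$ is trivial for a very general $E\in M_H(v)$.
\end{theorem}

The condition on $S_X$ in (c) holds for the universal cover of $Z$. There the
constant $6/5$ cannot be improved.

\begin{theorem}\label{thm:sharp}
Let $X$ be the universal cover of $Z$. There exist a primitive Mukai vector $v$
with $r=5$ and $v^2=30$, and an automorphism $g$ of $X$ with entropy
$\log(161+72\sqrt5)$, such that a general $E\in M_H(v)$ is a $\mu$-stable bundle
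with $g\in\Stab(E)$, for every general polarization $H$.
\end{theorem}

Further below the bound, the stabilizer can be a normal subgroup of $\Aut(Z)$.
We call a torsion-free sheaf \emph{totally (semi)stable} if it is
$\mu$-(semi)stable for every polarization. A bundle $E$ on $Z$ is \emph{of type
$(e,m)$} if
$$
\operatorname{rank}E=2m,\qquad c_1(E)=me\ \ \text{in } S_Z,\qquad \chi(E,E)=-2m^2 .
$$
Its pullback to the universal cover satisfies $v^2=r^2$.

\begin{theorem}\label{thm:Enriques}
Let $e\in S_Z$ be a root, and let $m$ be a positive integer.
\begin{enumerate}[{\rm (1)}]
\item Every totally stable bundle $E$ of type $(e,m)$ satisfies
$N(e)\subset\Stab(E)$.
\item The moduli space of stable bundles of type $(e,m)$ has a component of
dimension $2m^2+1$ whose very general member is totally stable.
\item For a very general stable bundle $E$ of type $(e,1)$, we have
$\Stab(E)=N(e)$.
\end{enumerate}
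\end{theorem}

Thus the sequence~\eqref{eq:specialization} can be seen on $Z$ itself, with no
degeneration: in (3), the orbit of $\P(E)$ under $\Aut(Z)$ is a principal
homogeneous space under $\Aut(Y)$.

\begin{corollary}\label{cor:PE}
For $E$ as in Theorem~\ref{thm:Enriques}\,{\rm (3)}, the automorphism group of
the smooth projective threefold $\P(E)$ is free of countably infinite rank.
\end{corollary}

\begin{remark}
Varieties with a discrete automorphism group that is not finitely generated were
first constructed by Lesieutre~\cite{Le}. See~\cite{DO} and~\cite{DOYZ} for
surfaces. These constructions use blow-ups, whereas $\P(E)$ is a $\P^1$-bundle
over a minimal surface.
\end{remark}

\begin{remark}
We do not know the best constants in (a) and (b). Theorem~\ref{thm:free} is
proved for $K3$ surfaces only. It does not treat bundles on $Z$, whose pullbacks
are special members of their moduli spaces.
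\end{remark}

Automorphisms of moduli spaces induced from a $K3$ surface have been studied when
a polarization is preserved (Ohashi and Wandel~\cite{OW}) or a stability
condition is preserved (Ouchi~\cite{Ou}). An automorphism of infinite order
preserves no polarization, so we have to cross walls. Our wall-crossing rests on
the dimension estimates of Yoshioka and his coauthors, and
Proposition~\ref{prop:wall} is a version for sheaves of the description of
divisorial walls by reflections due to Bayer and Macr\`{\i}~\cite{BM}. The new
point is to decide when the product of these reflections is induced by an
automorphism. The reflections bend the ample cone inside a hyperbolic space of
one more dimension, and the question is whether the bent cone closes up. We use
nested half-spaces, as in the theory of bent planes~\cite{EM}, together with the
integrality of the Mukai pairing. In Theorem~\ref{thm:sharp}, a geodesic closes
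up into a hexagon.

The plan of the paper is as follows. Section~\ref{sec:prelim} lists the known
results that we use. Section~\ref{sec:wall} treats a single wall, and
Section~\ref{sec:bending} treats a sequence of walls.
Theorems~\ref{thm:free} and~\ref{thm:sharp} are proved in Section~\ref{sec:K3}.
Section~\ref{sec:Enriques}, which is independent of
Sections~\ref{sec:wall}--\ref{sec:K3}, contains the proofs of
Theorem~\ref{thm:Enriques} and Corollary~\ref{cor:PE}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mukai vectors}
Let $X$ be a projective $K3$ surface. The Mukai pairing on $H^*(X,\Z)$ is
$\intf{(r,c,s),(r',c',s')}=\intf{c,c'}-rs'-r's$, and we have
$\intf{v(E),v(E')}=-\chi(E,E')$. We write $a^2:=\intf{a,a}$. For a Mukai vector
$a$ of rank $r_a>0$, we put $\mu_a:=c_1(a)/r_a\in S_X\otimes\Q$. Expanding both
sides, we obtain
\begin{equation}\label{eq:RR}
\intf{a,b}=\frac{r_ar_b}{2}\left(\frac{a^2}{r_a^2}+\frac{b^2}{r_b^2}-(\mu_a-\mu_b)^2\right).
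\end{equation}
We will often use the following consequence of the Hodge index theorem and the
Riemann--Roch theorem:
\begin{equation}\label{eq:minus4}
\text{if $x\in S_X\setminus\{0\}$ is orthogonal to a real ample class, then $x^2\le -4$.}
\end{equation}

\subsection{Moduli spaces}
Let $v$ be a Mukai vector of rank $r>0$. A \emph{wall} for $v$ is a hyperplane
$x^\perp$ of the ample cone, where $x\in S_X$ and
$-r^2(v^2+2r^2)/4\le x^2<0$. The walls form a locally finite family. A
polarization $H$ is \emph{general} if it lies on no wall, and then $M_H(v)$
depends only on the chamber containing $H$ (see~\cite[4.C]{HL}). We need the
following facts, in which the polarizations are general for the vectors
concerned.

\begin{enumerate}[(M1)]
\item (\cite{Y1}) If $v$ is primitive and $v^2>0$, then $M_H(v)$ is an irreducible
symplectic manifold of dimension $v^2+2$, deformation equivalent to a Hilbert
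scheme of points. The Mukai homomorphism
$\theta_H\colon v^\perp\to H^2(M_H(v),\Z)$ is an isometry. We normalize its sign
so that $\theta_H(v(F))$ is the first Chern class of the complex
$R\Hom(F,\EEE)$ on $M_H(v)$, where $\EEE$ is the twisted universal sheaf.

\item (\cite{Be}, \cite{HT}, \cite{Hu}) A birational map $f$ between two such
manifolds is an isomorphism in codimension $1$, and induces an isometry $f_*$ of
$H^2$. The map $f$ is determined by $f_*$.

\item (\cite{KY}, \cite{MYY}, \cite{Y2}) Let $a=ma_0$ have positive rank, with
$a_0$ primitive and $m>0$. If the stack $\MMM_H(a)$ of semistable sheaves is not
empty, then $a_0^2\ge-2$ and $\dim\MMM_H(a)\le a^2+\ell(a)$, where
$$
\ell(a):=1\ \ \text{if $a_0^2>0$},\qquad \ell(a):=m\ \ \text{if $a_0^2=0$},\qquad
\ell(a):=m^2\ \ \text{if $a_0^2=-2$}.
$$
If $a^2>0$, then $\MMM_H(a)$ is irreducible of dimension $a^2+1$.

\item (\cite[Section 5]{KY}) The stack of sheaves whose Harder--Narasimhan
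factors have Mukai vectors $a_1,\dots,a_n$ has dimension
$\sum_i\dim\MMM_H(a_i)+\sum_{i<j}\intf{a_i,a_j}$. It is irreducible if all the
$\MMM_H(a_i)$ are irreducible.
\end{enumerate}

\subsection{The group $W(e)$}\label{subsec:We}
Let $e\in S_Z$ be a root, $R(e)$ the set of roots congruent to $e$ modulo $2S_Z$,
and $s_x$ the reflection in a root $x$. Let $D$ be a chamber of $W(e)$ in the
positive cone, and $\aut(D)$ its stabilizer in $\OG^+(S_Z)$. We call the inward
roots of the walls of $D$ \emph{simple}. We recall the following
from Allcock~\cite[Theorem 1.2 and Section 4]{Al}.

Distinct simple roots have intersection number $\ge2$. The group $\aut(D)$ acts
transitively on the simple roots. It is generated by the reflections in ten
linearly independent roots forming the diagram $T_{2,4,6}$, and hence acts
irreducibly on $S_Z\otimes\R$. Nine of these reflections fix a simple root $x$.
The tenth maps $x$ to $2f-x$, where $f$ is a primitive isotropic vector
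orthogonal to $x$. The chamber $D$ is the nef cone of a generic nodal Enriques
surface $Y$, and by Cossec and Dolgachev~\cite{CD}, $\Aut(Y)$ consists of the
elements of $\aut(D)$ that act trivially on the hyperplane of $S_Z/2S_Z$
orthogonal to $e$.

It follows that $W(e)$ is a free product of groups of order $2$ indexed by the
simple roots. These span $S_Z\otimes\R$ and are permuted by the infinite group
$\aut(D)$, so there are infinitely many of them. All $s_x$ with $x\in R(e)$
induce the same transvection modulo $2$. Hence $N(e)$ is the subgroup of words of
even length, and is free of infinite rank. Moreover
$\Gamma/N(e)\cong \Gamma W(e)\cap\aut(D)=\Aut(Y)$, which
gives~\eqref{eq:specialization}. Finally, the generators of $\aut(D)$ show that
any two simple roots are joined by a chain of steps $x\mapsto 2f-x$. Thus we
have the following:

\begin{lemma}\label{lem:gens}
The group $N(e)$ is generated by the elements $s_xs_{2f-x}$, where $x\in R(e)$
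and $f$ is a primitive isotropic vector orthogonal to $x$. \qed
\end{lemma}

\section{Crossing a wall}\label{sec:wall}
In Sections~\ref{sec:wall}--\ref{sec:K3}, $X$ is a projective $K3$ surface, and
$v$ is a primitive Mukai vector of rank $r\ge2$ with $v^2\ge 6r^2/5$. For a line
bundle $F$, we put
$$
y(F):=c_1(F)-\mu_v,\qquad \kappa:=1-\frac{v^2}{2r^2}\le\frac25 .
$$
By~\eqref{eq:RR}, we have $\intf{v,v(F)}=-r\,(\kappa+y(F)^2/2)$. We consider the
following condition on a real ample class $H_0$:
\begin{equation}\label{eq:star}
\intf{v,v(F)}\ge0\ \ \text{for every line bundle $F$ with $\intf{y(F),H_0}=0$}.
\end{equation}
It holds if some sheaf $E$ with $v(E)=v$ is $\mu$-stable for $H_0$, because then
$\Hom(F,E)=\Hom(E,F)=0$.

\begin{definition}
A line bundle $F$ is \emph{critical} if $\intf{v,v(F)}=0$, $y(F)\ne0$, and
$y(F)^\perp$ meets the ample cone. We denote by $s_F$ the reflection
$a\mapsto a+\intf{a,v(F)}v(F)$ of $H^*(X,\Z)$.
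\end{definition}

If $F$ is critical, then $y(F)^2=-2\kappa<0$, and $y(F)^\perp$ is a wall, which
we also call \emph{critical}. The wall determines $F$. Indeed, if $y(F')=-y(F)$,
then $2y(F)\in S_X$ has square $-8\kappa>-4$, contradicting~\eqref{eq:minus4}.

\begin{lemma}\label{lem:numerical}
Assume~\eqref{eq:star}. Let $a$ be a Mukai vector of positive rank with the same
$H_0$-slope as $v$.
\begin{enumerate}[{\rm (1)}]
\item If $a^2=-2$, then $\intf{v,a}\ge0$, and equality implies $r_a=1$.
\item If $a^2=0$, then $\intf{v,a}\ge3$.
\item If $a^2>0$, then $\intf{v,a}>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(\mu_a-\mu_v)^2\le0$. Hence~\eqref{eq:RR} gives (3), and also (1) when
$r_a\ge2$. For $r_a=1$, assertion (1) is~\eqref{eq:star}.

Suppose that $a^2=0$ and $\intf{v,a}\le2$. Since $\intf{v,a}\ge 3rr_a/5$, we have
$r_a=1$ and $r\le3$. The vector $x:=r(\mu_a-\mu_v)\in S_X$ satisfies
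$v^2-x^2=2r\intf{v,a}\le4r$. As $v^2\ge6$ for $r=2$ and $v^2\ge12$ for $r=3$, we
obtain $x=0$ from~\eqref{eq:minus4}. After a twist we have $a=(1,0,0)$ and
$v=(r,0,-n)$ with $n=\intf{v,a}\le2$. Condition~\eqref{eq:star} for $F=\OOO_X$
gives $n\ge r$. Hence $v=(2,0,-2)$, which is not primitive.
\end{proof}

\begin{proposition}\label{prop:wall}
Let $H_0$ be a polarization that lies on exactly one wall and
satisfies~\eqref{eq:star}. Let $H$ and $H'$ lie in the two adjacent chambers.
Then the identity of $U:=M_H(v)\cap M_{H'}(v)$ is a birational map
$f\colon M_H(v)\dashrightarrow M_{H'}(v)$, and we have
$f_*\circ\theta_H=\theta_{H'}\circ s$, where $s=s_F$ if the wall is $y(F)^\perp$
for a critical line bundle $F$, and $s=1$ otherwise.
\end{proposition}

\begin{proof}
We take $H$ and $H'$ close to $H_0$ and sufficiently general. Let
$E\in M_H(v)\setminus U$, and let $a_1,\dots,a_n$ ($n\ge2$) be the Mukai vectors
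of its Harder--Narasimhan factors for $H'$. Since $E$ is $\mu$-semistable for
$H_0$, they all have the same $H_0$-slope as $v$, and only finitely many
sequences occur. By (M3) and (M4), the sheaves with a given sequence form a
stratum of codimension at least
$$
1+\sum_{i<j}\intf{a_i,a_j}-\sum_i\ell(a_i)=1+\sum_i c(a_i),\qquad
c(a):=\tfrac12\intf{v-a,a}-\ell(a).
$$
We show that $c(a)\ge0$ for each $a=a_i=ma_0$. If $a_0^2=-2$, then
$c(a)=m\intf{v,a_0}/2\ge0$. If $a_0^2=0$, then $c(a)=m(\intf{v,a_0}/2-1)>0$.
Suppose that $a^2>0$, and put $b:=v-a$, so that $c(a)=\intf{a,b}/2-1$.
\begin{itemize}
\item If $b^2>0$, then~\eqref{eq:RR} gives $\intf{a,b}\ge\sqrt{a^2b^2}\ge2$. The
equality $\intf{a,b}=2$ would force $a=b$, whereas $v$ is primitive.
\item If $b^2=0$, then $\intf{a,b}=\intf{v,b}\ge3$.
\item If $b^2\le-2$, then $\intf{a,b}=\intf{v,b}-b^2\ge2$, because $b$ is a sum of
some of the $a_j$, and $\intf{v,a_j}\ge0$ by Lemma~\ref{lem:numerical}.
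\end{itemize}
Hence $U$ is dense. Suppose that the stratum is a divisor. Then all $c(a_i)$
vanish. Since $\sum\intf{v,a_i}=v^2>0$, some $a_i$ has positive square, and
$b:=v-a_i$ satisfies $b^2=-2$ and $\intf{v,b}=0$. By Lemma~\ref{lem:numerical},
$b$ has rank $1$. Thus $n=2$ and $b=v(F)$ for a line bundle $F$. We have
$y(F)\ne0$, for otherwise the filtration would destabilize $E$ for $H$ as well.
So $F$ is critical, and the wall is $y(F)^\perp$. This determines $F$ and the
order of the two factors. By (M3) and (M4), the stratum is irreducible.

Therefore the complement of $U$ in $M_H(v)$ contains at most one prime divisor,
and none if the wall is not critical. The same holds in $M_{H'}(v)$. We put
$s:=\theta_{H'}^{-1}f_*\theta_H$. Since $\theta_H(a)$ and $\theta_{H'}(a)$ have
the same restriction to $U$, the class $\theta_{H'}(s(a)-a)$ is a rational
combination of the prime divisors in $M_{H'}(v)\setminus U$. In particular,
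$s=1$ if the wall is not critical.

Suppose that the wall is $y(F)^\perp$ with $F$ critical. On one of the two moduli
spaces, $\Hom(F,E)$ vanishes for all $E$ by comparison of slopes. On the other,
$\Ext^2(F,E)=\Hom(E,F)^\vee$ vanishes. Hence $R\Hom(F,\EEE)$ is a complex of two
bundles of equal rank, placed in degrees $1,2$ on the first space and in degrees
$0,1$ on the second, and it is acyclic on $U$. Taking determinants, we find a
sign $\vare$ such that $\vare\,\theta_H(v(F))$ and $-\vare\,\theta_{H'}(v(F))$
are the classes of effective divisors disjoint from $U$. These divisors are
non-zero by (M1). Thus the image of $s-1$ lies in $\Q\, v(F)$, and the isometry
$s$ is $1$ or $s_F$. Since $f_*$ preserves effective classes, we have $s=s_F$.
\end{proof}

\section{Bending along the critical walls}\label{sec:bending}
In this section we assume moreover that
\begin{equation}\label{eq:assump}
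\kappa\le 1/4,\quad\text{or}\quad\text{$X$ contains no smooth rational curve}.
\end{equation}
This holds in each of the cases (a), (b), (c) of Theorem~\ref{thm:free}, in which
we have $\kappa\le1/4$, $\kappa\le1/3$, and $\kappa<2/5$, respectively.

\subsection{Distances between critical walls}\label{subsec:distances}
It is convenient to use the form $(a,b):=\intf{a,b}/2$. We embed $S_X\otimes\R$
in $v^\perp\otimes\R$ by $x\mapsto \exp(\mu_v)\,(0,x,0)$, and put
$\nu:=\exp(\mu_v)\,(1,0,1-\kappa)$. Then
$$
V:=(S_X\otimes\R)\oplus\R\nu\subset v^\perp\otimes\R
$$
is an orthogonal sum of hyperbolic signature, with $(\nu,\nu)=-(1-\kappa)$. For
a critical line bundle $F$, we have $v(F)=y(F)+\nu$ and $(y(F),y(F))=-\kappa$.

Distinct critical hyperplanes $y^\perp$ and $y'^\perp$ do not meet in the
positive cone of $S_X$. Otherwise $y$ and $y'$ would span a negative-definite
plane, and $y-y'\in S_X$ would satisfy $-8\kappa<\intf{y-y',y-y'}<0$. This is
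excluded by~\eqref{eq:assump} and $\kappa\le 2/5$.

Let $h$ and $h'$ be real ample classes on no critical wall. Let $F_1,\dots,F_k$
be the critical line bundles whose walls separate $h$ from $h'$, in the order in
which the segment from $h$ to $h'$ meets them. We put
$$
s_j:=s_{F_j},\qquad w(h,h'):=s_k\cdots s_1 .
$$

\begin{corollary}\label{cor:path}
Let $H$ and $H'$ be general polarizations such that~\eqref{eq:star} holds on the
segment joining them. Then a general $E\in M_H(v)$ belongs to $M_{H'}(v)$, and
the resulting birational map $f$ satisfies
$f_*\circ\theta_H=\theta_{H'}\circ w(H,H')$.
\end{corollary}

\begin{proof}
Condition~\eqref{eq:star} is open, because a line bundle $F$ with
$\intf{v,v(F)}<0$ and $y(F)^2<0$ defines a wall. We move the segment slightly so
that it crosses the walls one at a time, and apply Proposition~\ref{prop:wall}.
\end{proof}

We choose signs $\vare_j$ such that $u_j:=\vare_j\,y(F_j)$ satisfies
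$(h,u_j)<0<(h',u_j)$, and put
$$
\beta_j:=\vare_j\,v(F_j)=u_j+\vare_j\nu,\qquad t_{ij}:=-(u_i,u_j).
$$
Then $(\beta_j,\beta_j)=-1$, and
$(\beta_i,\beta_j)=-t_{ij}-\vare_i\vare_j(1-\kappa)$. Let $d_{ij}\ge0$ be the
distance between $u_i^\perp$ and $u_j^\perp$ in the hyperbolic space of $S_X$.

\begin{lemma}\label{lem:distance}
For $i<j$, we have $t_{ij}=\kappa\cosh d_{ij}$. If $\vare_i\ne\vare_j$, then
$t_{ij}\ge1-\kappa$. For $i<j<l$, we have $d_{il}\ge d_{ij}+d_{jl}$.
\end{lemma}

\begin{proof}
The hyperplanes are disjoint, so $|t_{ij}|=\kappa\cosh d_{ij}$. The vector
$x:=u_i+u_j$ is non-zero and orthogonal to a point of the segment, so
$\intf{x,x}=-4(\kappa+t_{ij})$ is negative. Hence $t_{ij}>0$. If
$\vare_i\ne\vare_j$, then $x\in S_X$, and~\eqref{eq:minus4} applies. The last
assertion holds because $u_j^\perp$ separates $u_i^\perp$ from $u_l^\perp$.
\end{proof}

\subsection{The bent segment does not close up}

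\begin{proposition}\label{prop:bending}
Assume {\rm (a)}, {\rm (b)} or {\rm (c)} of Theorem~\ref{thm:free}. If $k\ge1$,
then $w(h,h')$ does not map $h$ to $h'$.
\end{proposition}

\begin{proof}
For $z\in V$ with $(z,z)<0$, we put $|z|:=\sqrt{-(z,z)}$. We write $z\preceq z'$
if $(x,z)<0$ implies $(x,z')<0$ for all $x$ in the positive cone of $V$. This is
the case if
\begin{equation}\label{eq:nested}
(z,z')\le-|z||z'|
\end{equation}
and $(x_0,z)>0>(x_0,z')$ for some $x_0$ in the positive cone, because then
$z/|z|-z'/|z'|$ lies in the closure of that cone. We will construct vectors
$a_j,b_j\in V$ such that
\begin{equation}\label{eq:chain}
(h,a_1)<0,\qquad s_j(a_j)\preceq b_j,\qquad b_j\preceq a_{j+1},\qquad (h',b_k)>0 .
\end{equation}
By induction, \eqref{eq:chain} gives $(s_k\cdots s_1(h),b_k)<0$, which proves the
proposition.

The vector
$$
m_j:=(1-\kappa)u_j-\kappa\vare_j\nu
$$
is fixed by $s_j$, and $|m_j|^2=\kappa(1-\kappa)$. With
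$\eta:=\vare_j\vare_{j+1}$, the inequality~\eqref{eq:nested} for $m_j$ and
$m_{j+1}$ reads
\begin{equation}\label{eq:mm}
(1-\kappa)\,t_{j,j+1}+\eta\kappa^2\ge\kappa .
\end{equation}
By Lemma~\ref{lem:distance}, this holds if $\eta=1$, and also if $\kappa\le1/3$.
As $x_0$ we can take a point of the segment between $u_j^\perp$ and
$u_{j+1}^\perp$. Hence, if $\kappa\le1/3$, the vectors $a_j=b_j=m_j$
satisfy~\eqref{eq:chain}.

It remains to treat case (c) with $1/3<\kappa<2/5$. Here the Mukai pairing of
any two line bundles is even, so \emph{all $(\beta_i,\beta_j)$ are integers}. We
say that an index $j$ with $1\le j<k$ is \emph{tight} if
$(\beta_j,\beta_{j+1})=0$. This means that $\eta=-1$ and $d_{j,j+1}=d_0$, where
$$
\cosh d_0=(1-\kappa)/\kappa>3/2 .
$$
If $j$ is tight, we put $b_j=a_{j+1}:=\beta_j+\beta_{j+1}=u_j+u_{j+1}$. If this
defines exactly one of $a_j$ and $b_j$, we define the other by $b_j=s_j(a_j)$. If
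it defines neither, we put $a_j=b_j:=m_j$.

For a tight index $j$, the vector $p_j:=u_j-u_{j+1}$ satisfies
$(p_j,p_j)=2-4\kappa>2/5$. It lies in the positive cone of $S_X$, between
$u_j^\perp$ and $u_{j+1}^\perp$, at distance $d_0/2$ from each. We have
\begin{equation}\label{eq:pj}
s_{j+1}(b_j)=-s_j(b_j)=\beta_j-\beta_{j+1}=p_j+2\vare_j\nu .
\end{equation}
The last vector pairs positively with the whole positive cone of $S_X$. This
gives the first and the last inequality of~\eqref{eq:chain}. We check the other
two relations.

\smallskip
\emph{Step 1: $s_j(a_j)\preceq b_j$.}
The two sides are equal unless both $j-1$ and $j$ are tight. In that case
$d_{j-1,j+1}\ge2d_0$, and hence
$$
-(\beta_{j-1},\beta_{j+1})\ge\kappa\cosh 2d_0+1-\kappa=2/\kappa-3>2 .
$$
By integrality, we obtain
$(s_j(a_j),b_j)=1+(\beta_{j-1},\beta_{j+1})\le-2$, which is~\eqref{eq:nested}.
As $x_0$ we take a point of $u_j^\perp$.

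\smallskip
\emph{Step 2: $b_j\preceq a_{j+1}$.}
We may assume that $j$ is not tight. By~\eqref{eq:pj}, we have
$$
b_j\in\{m_j,\ p_{j-1}-2\vare_j\nu\},\qquad
a_{j+1}\in\{m_{j+1},\ -p_{j+1}-2\vare_{j+1}\nu\}.
$$
A point of the segment between $u_j^\perp$ and $u_{j+1}^\perp$ serves as $x_0$,
so only~\eqref{eq:nested} has to be proved. We put $d:=d_{j,j+1}$ and
$t:=t_{j,j+1}$. If $\eta=-1$, then integrality gives $t\ge2-\kappa$, and hence
\begin{equation}\label{eq:far}
\cosh d>4,\qquad
\frac{\cosh(d_0+d)}{\cosh d}>\frac32+\frac{\sqrt5}{2}\cdot\frac{\sqrt{15}}{4}>\frac52 .
\end{equation}

Suppose that $b_j=m_j$ and $a_{j+1}=m_{j+1}$. Then~\eqref{eq:mm} holds also for
$\eta=-1$, since its left-hand side is at least $2-3\kappa$.

Suppose that $b_j=p_{j-1}-2\vare_j\nu$ and $a_{j+1}=m_{j+1}$. Then
$(b_j,a_{j+1})=-(1-\kappa)n$, where
$$
n:=-(p_{j-1},u_{j+1})+2\eta\kappa=2\eta-(b_j,\beta_{j+1})\in\Z .
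$$
The point $p_{j-1}$ is strictly farther from $u_{j+1}^\perp$ than from
$u_j^\perp$. So, if $\eta=1$, we have $n>-(p_{j-1},u_j)+2\kappa=1$. If $\eta=-1$,
then~\eqref{eq:far} gives $n=t_{j-1,j+1}-t-2\kappa>3t/2-2\kappa>1$. In both cases
$n\ge2$, and~\eqref{eq:nested} follows from
$2(1-\kappa)\ge\sqrt{2\kappa(1-\kappa)}$. The case $b_j=m_j$ and
$a_{j+1}\ne m_{j+1}$ is obtained by reversing the segment.

In the remaining case, we have $|b_j||a_{j+1}|=2$, and
$$
(b_j,a_{j+1})=-(p_{j-1},p_{j+1})-4\eta(1-\kappa)
$$
is an integer. If $\eta=1$, it is smaller than $-2$. If $\eta=-1$, we note that
the distance from $p_{j-1}$ to $p_{j+1}$ is at least $d_0+d$, so that
$(p_{j-1},p_{j+1})>4$ by~\eqref{eq:far}. Hence the integer is smaller than
$-4\kappa<-1$. This proves~\eqref{eq:nested}.
\end{proof}

\section{Stabilizers on $K3$ surfaces}\label{sec:K3}
For $g\in\Aut(X)$ and $L\in\Pic X$, let $\Psi$ denote the functor
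$E\mapsto g^*E\otimes L$, and also its action on $H^*(X,\Z)$. Suppose that
$\Psi(v)=v$, and put $H':=g^*H$. Then $\Psi$ gives an isomorphism
$M_H(v)\to M_{H'}(v)$, which satisfies
\begin{equation}\label{eq:Psi}
\Psi_*\circ\theta_H=\theta_{H'}\circ\Psi .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:free}}
There are countably many pairs $(g,L)$, and for each of them the locus of
$E\in M_H(v)$ with $\Psi(E)\cong E$ is constructible. It is therefore enough to
show that $g=1$ if this locus is dense.

In that case $\Psi(v)=v$, and a general $E$ is $\mu$-stable for both $H$ and
$H'$. Since slopes are linear in the polarization, $E$ is $\mu$-stable along the
segment joining them. Hence Corollary~\ref{cor:path} applies, and the birational
map $f$ coincides with $\Psi$. By~\eqref{eq:Psi}, we have $\Psi=w(H,H')$ on
$v^\perp$. Now $\Psi$ maps $H\in V$ to $H'\in V$. By
Proposition~\ref{prop:bending}, no critical wall separates $H$ from $H'$. Hence
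$\Psi$ is the identity on $v^\perp$, and therefore on $H^*(X,\Z)$. Thus $g$ acts
trivially on $H^2(X,\Z)$, and $g=1$ by the Torelli theorem. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
We have $S_X=S_Z(2)$, so the form $(\ ,\ )$ on $S_X$ is the intersection form of
$Z$. The ample cone of $X$ is the positive cone. We choose
$\alpha_0,\alpha_1\in S_X$ with
$$
(\alpha_0,\alpha_0)=(\alpha_1,\alpha_1)=-2,\qquad(\alpha_0,\alpha_1)=-3 .
$$
For example, write $L_{10}=U\oplus E_8$, and take $\alpha_0=f_1-f_2$ and
$\alpha_1=3f_1+e_1$, where $f_1,f_2$ is the standard isotropic basis of $U$ and
$e_1$ is a root of $E_8$. These vectors span a real plane $P$ of signature
$(1,1)$, which defines a geodesic $\gamma$. We define $\alpha_i$ and $u_i$ for
$i\in\Z$ by
$$
\alpha_{i-1}+\alpha_{i+1}=3\alpha_i,\qquad u_i:=(\alpha_{i-1}+\alpha_i)/5 .
$$
The shift $\tau\colon\alpha_i\mapsto\alpha_{i+1}$ is an isometry of $P$ with
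eigenvalues $(3\pm\sqrt5)/2$. We have
$$
u_i+u_{i+1}=\alpha_i,\qquad (u_i,u_i)=-2/5,\qquad (u_i,u_{i+1})=-3/5 .
$$

We put $v:=(5,-5u_0,-5)$. Then $v^2=30$ and $\kappa=2/5$. Since $u_0\notin S_X$,
the vector $v$ is primitive, and all members of $M_H(v)$ are $\mu$-stable. A
general member is locally free, by the usual count of parameters for
$E\subset E^{\vee\vee}$. For every line bundle $F$, the vector $x:=5y(F)$ is
congruent to $5u_0$ modulo $5S_X$. Hence $x\ne0$ and $\intf{x,x}\in20\Z$. If $x$
is orthogonal to an ample class, then $y(F)^2\le-4/5=-2\kappa$. So
\eqref{eq:star} holds on the whole ample cone. By Corollary~\ref{cor:path}, it
is enough to prove the theorem for one general polarization.

Since $(-1)^iu_i\equiv u_0$ modulo $S_X$, there are critical line bundles $F_i$
with $y(F_i)=(-1)^iu_i$. Their walls cross $\gamma$ perpendicularly, in the order
of their indices and with alternating signs $\vare_i$. The distance $d$ between
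consecutive ones satisfies $\cosh d=3/2$, which by Lemma~\ref{lem:distance} is
the least possible value for walls of opposite signs. Hence no other critical
wall meets $\gamma$.

We extend $\tau$ to $H^*(X,\R)$ by $\tau(\nu):=-\nu$ and by the identity on the
orthogonal complement of $P\oplus\R\nu$. The vectors $\beta_i:=u_i+(-1)^i\nu$
satisfy $\tau(\beta_i)=\beta_{i+1}$ and $(\beta_0,\beta_1)=0$. Let
$s_i:=s_{F_i}=\tau^is_0\tau^{-i}$. On $P\oplus\R\nu$, the isometry $\tau s_0$ has
determinant $1$ and trace $(3-1)+2(\beta_0,\beta_1)=2$. Its eigenvalues are
therefore $1$ and $\exp(\pm\pi\sqrt{-1}/3)$, and $(\tau s_0)^6=1$. Since
$s_1\cdots s_6=(\tau s_0)^6\tau^{-6}$, we obtain
$$
s_6\cdots s_1=\tau^6 .
$$
In particular, $\tau^6$ is a Hodge isometry of $H^*(X,\Z)$. It fixes $v$ and
$\nu$, and hence fixes $(0,0,1)$. So it is the composite of a Hodge isometry of
$H^2(X,\Z)$ and the twist by a line bundle $L$. The isometry of $H^2(X,\Z)$
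preserves the ample cone, and is therefore $g^*$ for some $g\in\Aut(X)$. Its
spectral radius is $((3+\sqrt5)/2)^6=161+72\sqrt5$.

Let $H$ be a general polarization close to a point of $\gamma$ between
$u_0^\perp$ and $u_1^\perp$. Then $H'=g^*H$ is close to a point between
$u_6^\perp$ and $u_7^\perp$, and $w(H,H')=\tau^6=\Psi$.
Corollary~\ref{cor:path} and~\eqref{eq:Psi} give $f_*=\Psi_*$. By (M2) we have
$f=\Psi$, which means that $g^*E\otimes L\cong E$ for a general $E$. \qed

\begin{remark}
The proof only uses the condition on $S_X$ in (c) and the existence of $\alpha_0$
and $\alpha_1$. It applies to the quartic surfaces of Picard number $2$ studied
by Oguiso~\cite{Og}, for which $S_X=\Z\alpha_0+\Z\alpha_1$.
\end{remark}

\section{Stabilizers on the generic Enriques surface}\label{sec:Enriques}
Let $\pi\colon X\to Z$ be the universal cover. Neither surface contains a smooth
rational curve. The covering involution acts as $1$ on $S_X$ and as $-1$ on the
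transcendental lattice. Hence it is central in $\Aut(X)$, and every automorphism
of $X$ descends to $Z$. From now on, $\intf{\ ,\ }$ is the form of $S_Z$.

\subsection{Translations}
In the language of spectral covers~\cite{FMW}, the following lemma says that a
translation does not change a bundle whose spectral curve avoids two suitable
sections. We give a direct proof.

\begin{lemma}\label{lem:translation}
Let $\phi\colon X\to\P^1$ be a genus one fibration, let $A$ and $B$ be line
bundles of the same degree on the fibers, and let $t\in\Aut(X)$ be the
translation by $B\otimes A^{-1}$. If a bundle $G$ satisfies
$R\phi_*(G\otimes A^{-1})=R\phi_*(G\otimes B^{-1})=0$, then $t\in\Stab(G)$.
\end{lemma}

\begin{proof}
The fibers of $\phi$ are integral, so the smooth locus $X^\circ$ of $\phi$ has
finite complement. Let $p$ and $q$ be the projections of the smooth threefold
$X\times_{\P^1}X^\circ$ to $X$ and $X^\circ$. Let $\Delta$ and $\Delta_t$ be the
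images of the sections $z\mapsto(z,z)$ and $z\mapsto(t(z),z)$ of $q$. By the
definition of $t$, the line bundles $p^*A^{-1}(\Delta)$ and $p^*B^{-1}(\Delta_t)$
are isomorphic on the generic fiber of $q$. Since $q$ is flat with integral
fibers, they differ by the pullback of a line bundle on $X^\circ$.

We put $G':=p^*(G\otimes A^{-1})$. By flat base change, we have $Rq_*G'=0$. The
sequence $0\to G'\to G'(\Delta)\to G'(\Delta)|_\Delta\to0$ shows that
$q_*(G'(\Delta))$ is a twist of $G|_{X^\circ}$ by a line bundle. The same
argument with $B$ and $\Delta_t$ shows that it is a twist of $t^*G|_{X^\circ}$.
Line bundles and isomorphisms of bundles extend across a finite set, and the
lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Enriques}\,(1)}\label{subsec:proof1}
Let $A$ be a line bundle on $Z$ such that $x:=e-2c_1(A)$ is a root. There are
polarizations on both sides of $x^\perp$. Hence a totally semistable sheaf $E$
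with $c_1(E)/\operatorname{rank}E=e/2$ satisfies
\begin{equation}\label{eq:vanishing}
H^0(E\otimes A^{-1})=H^2(E\otimes A^{-1})=0 .
\end{equation}
Suppose that $E$ is totally stable of type $(e,m)$. Then the Riemann--Roch
theorem gives $\chi(E\otimes A^{-1})=0$, so $E\otimes A^{-1}$ has no cohomology.
The same holds for $A\otimes K_Z$, and hence $\pi^*(E\otimes A^{-1})$ has no
cohomology.

Let $x$ and $f$ be as in Lemma~\ref{lem:gens}, and let $\phi\colon X\to\P^1$ be
the fibration with fiber class $\pm\pi^*f$. We choose line bundles $A$ and $B$ on
$Z$ with $e-2c_1(A)=x$ and $e-2c_1(B)=-x$. All the vectors $\pm x+2nf$ ($n\in\Z$)
belong to $R(e)$. Hence $R\phi_*\pi^*(E\otimes A^{-1})$ and
$R\phi_*\pi^*(E\otimes B^{-1})$ have no cohomology after any twist by
$\OOO_{\P^1}(n)$, and so they vanish. By Lemma~\ref{lem:translation}, the
translation by $\pi^*x$ belongs to $\Stab(\pi^*E)$. It descends to $t\in\Aut(Z)$,
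and we have $\pi^*(t^*E\otimes L)\cong\pi^*E$ for some $L\in\Pic Z$. Applying
$\pi_*$ and the Krull--Schmidt theorem, we see that $t^*E\otimes L$ is isomorphic
to $E$ or $E\otimes K_Z$. Thus $t\in\Stab(E)$.

Replacing $t$ by its inverse if necessary, we have
$t^*z\equiv z+2\intf{z,f}x$ modulo $\Z f$ for $z\in S_Z$. The isometry
$s_xs_{2f-x}$ satisfies the same congruence. An isometry that fixes $f$ is
determined by its action modulo $\Z f$, so $t^*=s_xs_{2f-x}$. We conclude by
Lemma~\ref{lem:gens}. \qed

\subsection{Bundles of rank $2$}\label{subsec:rank2}
We fix a line bundle of class $e$. For a general polarization $H$, let $M_H$ be
the moduli space of $H$-stable bundles of type $(e,1)$ with this determinant.
They are $\mu$-stable, and satisfy $4c_2-c_1^2=6$. By Yoshioka~\cite{Y3}, a
moduli space with fixed determinant, primitive Mukai vector and general
polarization on an Enriques surface without smooth rational curves is
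irreducible. A stable bundle $E$ of rank $2$ with $E\cong E\otimes K_Z$ would be
the direct image of a line bundle on $X$ (see~\cite{Kim}). Such a direct image
is decomposable, because $\Pic X=\pi^*\Pic Z$. Hence $\Ext^2(E,E)=0$ on $M_H$,
and $M_H$ is smooth of dimension $3$.

Suppose that $E\in M_H$ is not $\mu$-stable for a polarization $H'$. Then there
is a non-split extension
\begin{equation}\label{eq:extension}
0\to A\to E\to I_T\otimes B\to0,
\end{equation}
where $A$ and $B$ are line bundles, $T$ is a finite subscheme, and
$x:=c_1(A)-c_1(B)$ satisfies $\intf{x,H}<0\le\intf{x,H'}$. We have $x\equiv e$
modulo $2S_Z$ and $0>x^2=4\operatorname{length}(T)-6$. Neither $x$ nor $-x$ is
effective, and there are two cases.
\begin{enumerate}[(i)]
\item $x\in R(e)$ and $T$ is a point. The space of extensions has dimension $1$,
so these bundles form a family of dimension $\le2$.
\item $x^2=-6$ and $T$ is empty. The space of extensions has dimension $2$, so
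these bundles form a family of dimension $\le1$.
\end{enumerate}
There are countably many $x$, so a very general member of $M_H$ is totally
stable.

Conversely, let $x\equiv e$ modulo $2S_Z$ satisfy $x^2=-6$. Such vectors exist:
we may assume that $e=f_1-f_2\in U$, and take $x=f_1-3f_2$. In a non-split
extension of type (ii), $A$ is the only line subbundle that has the slope of $E$
for a polarization $H_0\in x^\perp$. Hence the extension is $H$-stable when $H$
is close to $H_0$ and $\intf{x,H}<0$. It follows that all the spaces $M_H$ are
non-empty and have the same very general members. This proves
Theorem~\ref{thm:Enriques}\,(2) for $m=1$.

\subsection{Proof of Theorem~\ref{thm:Enriques}\,(2)}
We choose totally stable bundles $E_1,\dots,E_m$ of type $(e,1)$ such that the
$2m$ bundles $E_i$ and $E_i\otimes K_Z$ are pairwise non-isomorphic. Their direct
sum $E_0:=\bigoplus E_i$ is totally semistable, and $\Ext^2(E_0,E_0)=0$. Let
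$\mathcal B$ be a smooth irreducible base of a versal family of bundles through
$E_0$. By openness, the geometric generic member $E$ is totally semistable and
satisfies $\Ext^2(E,E)=0$. It is enough to show that $E$ is $\mu$-stable for each
polarization $H$. Indeed, the moduli space is then smooth of dimension
$1-\chi(E,E)=2m^2+1$ at a general member.

Suppose that $E$ has a proper non-zero saturated subsheaf $G$ of the same
$H$-slope. It defines a component of the relative Quot scheme that is proper and
surjective over $\mathcal B$. Let $G_0\subset E_0$ be a point of this component
over $E_0$. By comparison of slopes, $G_0$ has finite colength $n$ in a partial
sum $E_I$ of the $E_i$. In particular, $E/G$ satisfies
$c_1/\operatorname{rank}=e/2$, and is totally semistable. For $A$ as in
Section~\ref{subsec:proof1}, we obtain $n=\chi((E/G)\otimes A^{-1})\le0$
from~\eqref{eq:vanishing}. Hence $G_0=E_I$.

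We have $\Hom(E_I,E_0/E_I)=0$. So the tangent space of the Quot scheme at $G_0$
embeds into the kernel of
$$
T_{E_0}\mathcal B\to\Ext^1(E_0,E_0)\to\Ext^1(E_I,E_0/E_I).
$$
This map is surjective, and its target is non-zero because $\chi(E_i,E_j)=-2$.
Hence the component has dimension less than $\dim\mathcal B$, a contradiction.
\qed

\subsection{Proof of Theorem~\ref{thm:Enriques}\,(3)}
Since $M_H$ is irreducible and $\Aut(Z)$ is countable, a very general $E\in M_H$
has a stabilizer $\Sigma$ that does not depend on $E$. We know that
$N(e)\subset\Sigma$. Let $D$ be the chamber of Section~\ref{subsec:We}.

\begin{lemma}\label{lem:chamber}
The group $\Sigma\cap\aut(D)$ is trivial.
\end{lemma}

\begin{proof}
Let $g\in\Sigma\cap\aut(D)$, and let $H$ be a general polarization in $D$. We
first show that $g\in\Stab(E_0)$ for \emph{every} $E_0\in M_H$. Let $\EEE$ be the
universal bundle over a small open neighborhood $\mathcal B$ of $E_0$ in $M_H$,
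and choose $L$ such that $g^*E\otimes L\cong E$ for a general $E$. The direct
image of $\mathcal Hom(\EEE,g^*\EEE\otimes L)$ on $\mathcal B$ is reflexive of
rank $1$, and hence invertible. Let $\psi$ be a local generator. It is non-zero
on the fibers outside a subset of codimension $2$.

No hyperplane $x^\perp$ with $x\in R(e)$ separates $H$ from $g^*H$. So a member
of $\mathcal B$ that is not $g^*H$-stable is of type (ii), and these members form
a subset of codimension $\ge2$. Outside the two subsets, $\psi$ restricts to a
non-zero map between $g^*H$-stable bundles of the same slope, and hence to an
isomorphism. Since $\det\psi$ cannot vanish in codimension $\ge2$ only, $\psi$ is
an isomorphism everywhere. Thus $g\in\Stab(E_0)$. In particular, every member of
$M_H$ is $g^*H$-stable.

Let $\Xi$ be the set of $x\equiv e$ modulo $2S_Z$ such that $x^2=-6$ and
$x^\perp$ meets the interior of $D$. Let $x\in\Xi$, and let $H_0\in x^\perp$ be a
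polarization in the interior of $D$. For a general $H$ close to $H_0$ with
$\intf{x,H}<0$, the space $M_H$ contains an extension~\eqref{eq:extension} of
type (ii) belonging to $x$. It is $g^*H$-stable, so $\intf{x,g^*H}<0$. We apply
this to $x$ and $-x$, and let $H$ tend to $H_0$. We see that $g^*$ preserves
$x^\perp$ and each of its sides. Hence $g^*x=x$.

The set $\Xi$ is not empty, because $W(e)$ preserves the class of $e$ modulo $2$
and permutes its chambers transitively. Since $\Xi$ is invariant under the
irreducible group $\aut(D)$, it spans $S_Z\otimes\R$. Therefore $g=1$.
\end{proof}

We put $\Sigma':=\Sigma\, W(e)\cap\aut(D)$, so that
$\Sigma\, W(e)=W(e)\rtimes\Sigma'$. We have $\Sigma\, W(e)\cap\Gamma=\Sigma$, and
$\Gamma$ has index $2$ in $\Gamma W(e)$. By Lemma~\ref{lem:chamber}, $\Sigma'$ has
order at most $2$. The subgroup $\Gamma_1\subset\Gamma$ that fixes the chosen
determinant modulo $2\Pic Z$ has finite index, acts birationally on $M_H$ up to
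twists, and therefore normalizes $\Sigma$. Hence $\Sigma'$ commutes with
$\Gamma_1\cap\aut(D)$.

Let $x$ be a simple root. Its stabilizer in $\Gamma_1$ preserves $D$, and acts on
$x^\perp$ as a lattice. The fixed subspace of this stabilizer is thus $\R x$.
Hence $\Sigma'$ preserves $\R x$, and fixes $x$ because it preserves $D$. The
simple roots span $S_Z\otimes\R$, so $\Sigma'$ is trivial. We conclude that
$\Sigma\subset\Gamma\cap W(e)=N(e)$. \qed

\subsection{Proof of Corollary~\ref{cor:PE}}
Since $Z$ is not uniruled, every automorphism of $\P(E)$ permutes the fibers of
$\P(E)\to Z$. We obtain a surjection $\Aut(\P(E))\to\Stab(E)$. An element of its
kernel comes from an isomorphism $E\cong E\otimes L$, where $L$ is $\OOO_Z$ or
$K_Z$. Since $E$ is simple and $E\not\cong E\otimes K_Z$, the kernel is trivial.
Hence $\Aut(\P(E))\cong N(e)$. \qed

\end{document}
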